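# Inflections and double tangents of anti-convex curves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Thorbergsson–Umehara formula $i-2\delta=3$ for $C^1$ anti-convex curves in the real projective plane. No genericity is assumed. The main device is to take a maximal arc lying on one side of its chord. It also shows that every such curve has three clean inflections, which strengthens the second theorem of the same authors. One clause of the original statement, that all inclusion-maximal independent families have the same size, is false as worded. We give a counterexample and prove the corrected clause.

## 1. Results

Throughout, $\gamma:\mathbb R/\mathbb Z\to P^2$ is a $C^1$-regular simple closed curve that is not a line. We assume it is *anti-convex* (Barner's condition [Ba]): through each of its points passes a line that is transversal to $\gamma$ and meets it nowhere else.

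### Definitions

A *flat* is a maximal parameter interval that $\gamma$ maps into a line. The flats partition the circle, and they are single points if $\gamma$ contains no segment. We use flats so that a segment counts as one point of tangency.

An *inflection* is a flat at which $\gamma$ passes from one side of its tangent line to the other. Their number $i(\gamma)$ is the number of "independent true inflection points" in [TU]. An inflection is *clean* if its tangent line meets $\gamma$ nowhere else.

Two distinct flats cut the circle into two open intervals $A$ and $A'$. We call these *complementary arcs*, and the two flats their *ends*. We write $\widehat A$ for the union of $A$ and its ends.

An arc $A$ is a *double tangent arc* if its ends have the same tangent line and $\gamma$ stays on one and the same side of that line near both ends. Sides are taken in an affine plane containing $\gamma(\widehat A)$. (Ends that are inflections are treated in Section 6.2.)

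Two arcs are *independent* if they are disjoint or the closure of one lies in the other [TU, Definition 4.6]. They are *non-crossing* if they are independent or their union is the whole circle. For families, these conditions are imposed pairwise.

**Theorem A.** *Suppose that $i(\gamma)$ is finite.*

*(a) The maximal size $\delta(\gamma)$ of an independent family of double tangent arcs is finite, and*
$$i(\gamma)-2\delta(\gamma)=3.$$

*(b) Every inclusion-maximal non-crossing family of double tangent arcs has exactly $\delta(\gamma)$ members.*

**Theorem B.** *Whether or not $i(\gamma)$ is finite, $\gamma$ has at least three clean inflections.*

### Previous results

Möbius [M] proved that a noncontractible simple closed curve has at least three inflections. The formula in Theorem A is due to Thorbergsson and Umehara [TU], and theirs is the only proof I know. They verify seven axioms for a system of limiting great circles. They then find clean inflections by a bisection argument modelled on Kneser's [K], and prove monotonicity, semicontinuity and intermediate value theorems for the contact points. An induction that replaces arcs by chords finishes their proof.

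They prove Theorem B when every line meets $\gamma$ in finitely many components. For general $C^2$ curves they obtain three inflectional tangents that cross $\gamma$ only once but may touch it elsewhere.

The formula of Fabricius-Bjerre [F] and its projective versions [T, Bl] concern a different quantity, a signed count of all double tangents of a generic curve.

### What is new

1. Sections 1–3 of [TU] and their Proposition 4.11 are replaced by one extremal lemma (Lemma 1) and two short applications of it. The final induction by chords is their idea, and we prove what it needs. Nothing is quoted from [TU], and Möbius' theorem is not used.
2. Theorem B holds for all $C^1$ anti-convex curves, with no finiteness hypothesis and no approximation.
3. The statement is corrected. In [TU] it is also asserted that every *inclusion-maximal independent* family has $\delta(\gamma)$ members. This is false (Section 6.1). Part (b) is the correct statement of independence of choices, and it shows that an independent family satisfies the formula exactly when it is maximal as a non-crossing family.

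Statements and numbers from [TU] refer to the arXiv version.

## 2. Slopes

Some line meets $\gamma$ exactly once and transversally, so $\gamma$ is noncontractible. Lift it to
$$\gamma:\mathbb R\to S^2\subset\mathbb R^3,\qquad \gamma(t+1)=-\gamma(t).$$
Flats and arcs lift to intervals of $\mathbb R$, and the sides of a line become hemispheres. Put $\tau_t(x)=\det(\gamma(t),\gamma'(t),x)$. A point $x$ is *left* of the tangent at $t$ if $\tau_t(x)>0$, and *right* of it if $\tau_t(x)<0$.

Anti-convexity says that for each $t$ there is a *Barner form* at $t$: a linear form $\lambda_t$ with
$$\lambda_t(\gamma(t))=0,\qquad \lambda_t(\gamma'(t))>0,\qquad \lambda_t\circ\gamma>0\ \text{ on }(t,t+1).$$
It is then negative on $\gamma((t-1,t))$.

The Barner forms at $t$ form a convex set. If $\lambda$ is one of them, then by transversality $\lambda-\lambda(\gamma(s))\langle\gamma(s),\cdot\rangle$ is a Barner form at $s$ for all $s$ near $t$. By a partition of unity we may therefore choose $\lambda_t$ continuous in $t$. We normalize it by $\lambda_t(\gamma'(t))=1$.

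Define the *slope* of $s$ seen from $t$ by
$$\sigma_t(s)=\frac{\tau_t(\gamma(s))}{\lambda_t(\gamma(s))},\qquad\text{with }\sigma_t(s)=0\text{ if }s-t\in\mathbb Z.$$
It has period $1$ in $s$. It is jointly continuous: near $s=t$, replace $\gamma(s)$ by $(\gamma(s)-\gamma(t))/(s-t)$ in the numerator and the denominator.

We have $\det(\gamma(t),x,y)=\lambda_t(x)\tau_t(y)-\lambda_t(y)\tau_t(x)$, because both sides are alternating forms on the plane $\mathbb R^3/\mathbb R\gamma(t)$ and they agree for $x=\gamma'(t)$. Hence
$$\det(\gamma(t),\gamma(r),\gamma(s))=\lambda_t(\gamma(r))\,\lambda_t(\gamma(s))\,\bigl(\sigma_t(s)-\sigma_t(r)\bigr).\tag{1}$$
Permuting the three points cyclically shows that, for $r<s<t<r+1$,
$$\sigma_r(t)-\sigma_r(s),\qquad \sigma_s(t)-\sigma_s(r),\qquad \sigma_t(s)-\sigma_t(r)\qquad\text{have the same sign.}\tag{2}$$

## 3. Maximal cups

An interval $[a,b]$ with $a<b\le a+1$ is a *cup* if
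$$\sigma_a<\sigma_a(b)\ \text{ on }(a,b),\qquad\text{or equivalently}\qquad \sigma_b>\sigma_b(a)\ \text{ on }(a,b).$$
For $b<a+1$ the equivalence is (2), and the condition says that $\gamma((a,b))$ lies strictly to the right of its chord. For $b=a+1$ both conditions say that it lies strictly to the right of the tangent at $a$.

*Caps* are defined by the opposite inequalities. A reflection of the sphere exchanges cups and caps, so every statement about cups has a mirror image for caps.

Cups are easy to find:

> $(*)$ If $a<t\le a+1$ and $\sigma_a(t)>0$, then $[a,c]$ is a cup, where $c\in(a,t]$ is the first point with $\sigma_a(c)=\sigma_a(t)$.

**Lemma 1.** *Let $J$ be a closed interval or $\mathbb R$. Every cup in $J$ lies in a cup $[a,b]$ that is maximal among the cups in $J$. Such a maximal cup has two properties.*

*(i) The function $h(t)=\det(\gamma(a),\gamma(b),\gamma(t))$ is $\le0$ on $J\cap[b-1,a+1]$.*

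*(ii) If an endpoint of $[a,b]$ is interior to $J$, then the tangent there contains both $\gamma(a)$ and $\gamma(b)$, and $\gamma((a,b))$ lies strictly to its right.*

*Proof.* By Zorn's lemma, existence follows once we show that the closure $[a,b]$ of the union of a chain of cups is a cup. By continuity, $\sigma_a\le\sigma_a(b)$ on $[a,b]$. Suppose equality holds at some $t\in(a,b)$. Choose a member $[u,v]$ of the chain with $u<t<v$. It differs from $[a,b]$, so $v<u+1$. Since $\sigma_a(u)$ and $\sigma_a(v)$ are at most $\sigma_a(t)$, (2) gives
$$\sigma_t(u)\ge\sigma_t(a)\ge\sigma_t(v).$$
(The first inequality is trivial if $u=a$, and the second if $v=a+1$.) But $[u,v]$ is a cup, so (2) also gives $\sigma_t(u)<\sigma_t(v)$, a contradiction.

Now let $[a,b]$ be maximal. If $\sigma_a(t)>\sigma_a(b)$ for some $t\in J\cap[a,a+1]$, then $(*)$ gives a larger cup in $J$. So $\sigma_a\le\sigma_a(b)$ on $J\cap[a,a+1]$. Symmetrically, $\sigma_b\ge\sigma_b(a)$ on $J\cap[b-1,b]$. By (1), these inequalities give (i).

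If $b=a+1$, then (ii) is the definition of a cup. Otherwise, suppose for instance that $a$ is interior to $J$. By (i), $h$ has a local maximum at $a$. Thus $h'(a)=0$, which means $\sigma_a(b)=0$. Hence $\sigma_a<0$ on $(a,b)$. ∎

**Proof of Theorem B.** Call a clean inflection $F\subset\mathbb R$ *descending* if $\gamma$ passes there from the left of its tangent to the right. Exactly one of $F$ and $F+1$ is descending.

Let $[a,b]$ be a maximal cup in $\mathbb R$. By (i), $h\le0$ on both $[b-1,a]$ and $[b,a+1]$. Since $h(t+1)=-h(t)$, it vanishes on both. Together with (ii), this shows that $\tau_a\circ\gamma$ is zero on $[b-1,a]$ and negative on $(a,b)$. So $[b-1,a]$ is a descending clean inflection. Cups exist by $(*)$, since $\gamma$ is not a line and $\sigma_t$ and $\sigma_{t+1}$ have opposite signs. Hence a descending clean inflection $F$ exists.

Let $t$ be the right endpoint of $F+1$. Then $\sigma_t>0$ just after $t$, so some cup starts at $t$. Enlarge it to a maximal cup in $\mathbb R$. The descending clean inflection $F'$ preceding this cup lies in $(t-1,t]$. It is not $F+1$, so $F<F'<F+1$.

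Repeating the argument gives a descending clean inflection $F''$ with $F'<F''<F'+1$. Since $F''\ne F+1$, the flats $F,F',F''$ are distinct modulo $1$. ∎

## 4. A double tangent arc with two inflections

From now on $i=i(\gamma)$ is finite. We first record the usual local picture, which needs only $C^1$ regularity.

Near any flat, central projection represents $\gamma$ as the graph of a $C^1$ function $f$. If $f'$ is not monotone on an interval, that interval contains points $x<y<z$ such that $f'(y)$ is the maximum or minimum of $f'$ on $[x,z]$ and differs from $f'(x)$ and $f'(z)$. Then $f$ minus its tangent at $y$ is monotone on $[x,z]$ and changes sign, so $y$ belongs to an inflection. Conversely, there is no inflection where $f'$ is monotone.

Thus the inflections divide $\mathbb R$ into open intervals, called *bends*, on which $\gamma$ is locally convex and turns alternately left and right. Every left bend contains a cup: apply $(*)$ at the right endpoint of a flat in the bend.

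Call $[u,v]$, with $u<v\le u+1$, *free* if $\gamma((u,v))$ meets neither the tangent at $u$ nor the tangent at $v$. In that case every flat that meets $(u,v)$ lies in $(u,v)$.

**Lemma 2.** *Let $J=[u,v]$ be free, with at least three inflections in its interior. Then $J$ contains a free cup whose interior either contains at least three inflections, or is a double tangent arc containing exactly two. The same holds for caps.*

*Proof.* Some left bend has both of its bounding inflections $P<Q$ in $(u,v)$. Take a cup in this bend and enlarge it to a maximal cup $K=[a,b]$ in $J$.

If $a=u$, then the tangent at $a$ misses $\gamma((a,b))$, and $a<P$. If $a>u$, then $\gamma((a,b))$ lies strictly to the right of the tangent at $a$, by Lemma 1(ii). The points just after $a$ then lie in a right bend, so again $a<P$. The same reasoning applies at $b$. Hence $K$ is free, and its interior contains $P$ and $Q$.

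Suppose its interior contains no other inflection. Then $K\ne J$, and $(a,b)$ begins and ends in right bends. If $a=u$, then $\sigma_a\le0$ just after $a$, so $\sigma_a<0$ on all of $(u,v)$ because $J$ is free. But $\sigma_a(b)\ge\sigma_a(a)=0$ because $K$ is a cup. This forces $b=v$, contradicting $K\ne J$.

So $a>u$, and symmetrically $b<v$. By Lemma 1, the line through $\gamma(a)$ and $\gamma(b)$ is tangent at both points, and $\gamma(J)$ lies on one side of it. Since $J$ is a neighbourhood of the flats through $a$ and $b$, the interval $(a,b)$ is a double tangent arc. ∎

**Proposition 3.** *If $i>3$, then some double tangent arc contains exactly two inflections.*

*Proof.* Suppose not. The interval $J_0$ between a clean inflection $F$ and $F+1$ is free and has $i-1\ge3$ inflections in its interior. Applying Lemma 2 repeatedly gives free intervals
$$J_0\supset J_1\supset J_2\supset\cdots,$$
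each containing at least three inflections, where $J_k$ is a cup for odd $k$ and a cap for even $k>0$.

There are only finitely many inflections in $J_0$, so the intersection $[a,b]$ of the $J_k$ still contains three. But $[a,b]$ is a limit both of cups and of caps. By continuity $\sigma_a$ is constant on it, so $\gamma([a,b])$ lies in a line. This is a contradiction. ∎

## 5. The count

Let $A=(a,b)$ be an arc whose ends have the same tangent line. Following [TU], define $\gamma_A$ by replacing $\gamma|_A$ with its *chord*, the shorter great-circle arc from $\gamma(a)$ to $\gamma(b)$, and keeping the rule $\gamma_A(t+1)=-\gamma_A(t)$.

**Lemma 4.** *The curve $\gamma_A$ is $C^1$-regular and anti-convex, and is not a line. Its flats are $\widehat A$ and the flats of $\gamma$ in $A'$.*

*Proof.* The vector $\gamma(b)$ is a linear combination of $\gamma(a)$ and $\gamma'(a)$, and the coefficient of $\gamma'(a)$ is $\lambda_a(\gamma(b))>0$. So the chord starts in the direction $\gamma'(a)$. Likewise it ends in the direction $\gamma'(b)$. Parametrizing it with matching speeds makes $\gamma_A$ $C^1$-regular. The curve leaves the tangent line on both sides of $\widehat A$, so it is not a line and its flats are as stated.

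It remains to find a Barner form at every point, which also shows that $\gamma_A$ is simple. The interior points of the chord are positive combinations of $\gamma(a)$ and $\gamma(b)$. For $t\in[b-1,a]$, the form $\lambda_t$ is nonnegative on these two vectors and does not vanish on both. So it is still a Barner form at $t$.

Now let $x$ be an interior point of the chord. Since $\lambda_a(x)>0>\lambda_b(x)$, we have $\lambda_t(x)=0$ for some $t\in(a,b)$. This form is negative at $\gamma(a)$ and positive on $\gamma([b,a+1])$. So it is a Barner form for $\gamma_A$ at $x$. ∎

**Proof of Theorem A.** Let $A$ be a double tangent arc containing $m$ inflections. The curve lies on the same side of the tangent line near the two ends of $A$. Since $\gamma(t+1)=-\gamma(t)$, it lies on opposite sides near the two ends of $A'$. Hence $A'$ is not a double tangent arc, $\widehat A$ is not an inflection of $\gamma_A$, and $\widehat{A'}$ is an inflection of $\gamma_{A'}$. Therefore
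$$i(\gamma_A)=i-m,\qquad i(\gamma_{A'})=m+1.\tag{3}$$
Both numbers are at least $3$ by Theorem B, so both are less than $i$.

As subsets of the circle, the double tangent arcs of the two new curves are as follows.

- Those of $\gamma_A$ are the double tangent arcs $B$ of $\gamma$ with $B\cap A=\emptyset$ or $\overline A\subset B$. Indeed, the new flat $\widehat A$ has the same tangent line and the same side as each end of $A$.
- Those of $\gamma_{A'}$ are the double tangent arcs $C$ of $\gamma$ with both ends in $A$, because the inflection $\widehat{A'}$ cannot be an end. Equivalently, $\overline C\subset A$ or $A\cup C$ is the whole circle.

These two disjoint lists consist of exactly the double tangent arcs that are non-crossing with $A$. Moreover, any $B$ in the first list and any $C$ in the second are non-crossing:

| | $\overline C\subset A$ | $A\cup C=\mathbb R/\mathbb Z$ |
|---|---|---|
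| $B\cap A=\emptyset$ | $B\cap C=\emptyset$ | $\overline B\subset C$ |
| $\overline A\subset B$ | $\overline C\subset B$ | $B\cup C=\mathbb R/\mathbb Z$ |

We now prove two claims by induction on $i$. Together they give (a) and (b).

*Claim 1. Every non-crossing family $\mathcal F$ satisfies $2|\mathcal F|\le i-3$, with equality if $\mathcal F$ is inclusion-maximal.*

For empty $\mathcal F$ this is Theorem B together with Proposition 3. Otherwise choose $A\in\mathcal F$. The other members split into non-crossing families $\mathcal F_1$ for $\gamma_A$ and $\mathcal F_2$ for $\gamma_{A'}$. By the table, both are maximal if $\mathcal F$ is. Induction and (3) give
$$2|\mathcal F|=2+2|\mathcal F_1|+2|\mathcal F_2|\le 2+(i-m-3)+(m-2)=i-3,$$
with equality in the maximal case.

*Claim 2. Some independent family has $(i-3)/2$ members.*

For $i=3$ take the empty family. For $i>3$, Proposition 3 gives a double tangent arc $A$ with $m=2$. By induction $\gamma_A$ has an independent family with $(i-5)/2$ members. Each of them is disjoint from $A$ or contains $\overline A$, so we may add $A$. ∎

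## 6. Two remarks on the statement

The proofs above do not depend on this section.

### 6.1. An inclusion-maximal independent family can be too small

Let $f$ be the $C^1$ function on $[0,5]$ whose derivative is linear between consecutive integers, with the following values.

| $x$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| $f'(x)$ | $0$ | $-8$ | $18$ | $-11$ | $1$ | $0$ |
| $f(x)$ | $0$ | $-4$ | $1$ | $9/2$ | $-1/2$ | $0$ |

Extend $f$ to a $C^1$ function on $\mathbb R$ made of finitely many strictly convex or strictly concave pieces, concave near $0$ and $5$, and equal to $1/x$ for large $|x|$. The closure of its graph in $P^2$ is a $C^1$-regular curve $\gamma$. The vertical lines and the line at infinity show that it is anti-convex.

The interval $R=(0,5)$ is a double tangent arc containing four inflections. We claim that it contains no other double tangent arc. The line of such an arc would touch two of the concave pieces $[0,1]$, $[2,3]$, $[4,5]$, or both of the convex pieces $[1,2]$, $[3,4]$. This is impossible:

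- The pieces $[0,1]$ and $[4,5]$ share only the slope $0$, which they take at the ends of $R$.
- Over $[2,3]$ we have $f\ge1$, while every tangent to $[0,1]$ or $[4,5]$ has height at most $0$ there.
- At $x=1$, every tangent to $[3,4]$ has height at least $f(4)-3f'(4)=-7/2$, while every tangent to $[1,2]$ has height at most $f(1)=-4$.

Let $\mathcal F$ be an inclusion-maximal independent family containing $R$. Its other members are disjoint from $R$ or contain $\overline R$. So they are double tangent arcs of $\gamma_R$, which has $i(\gamma)-4$ inflections. Theorem A(a) for $\gamma_R$ gives
$$i(\gamma)-2|\mathcal F|\ge5.$$

The step of [TU] that fails is in the last paragraph of the proof of their Theorem A, where a maximal family is taken to induce maximal families on both reduced curves. This overlooks the arcs $C$ for which $A\cup C$ is the whole circle. These are the arcs that part (b) admits.

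### 6.2. Ends that are inflections

Our double tangent arcs do not end at inflections. This agrees with Definition 5.8 of [TU], and it is presupposed in their Remark 4.5 and Proposition 4.8. Read literally, their Definition 4.3 asks for less: the ends of $A$ have a common tangent line, and $\widehat A$ is not an inflection of $\gamma_A$.

Theorem A(a) also holds for this larger class of arcs, and hence so does the counterexample. Only the upper bound needs proof.

The number of inflections is always odd, since bends alternate and $t\mapsto t+1$ exchanges left and right. If the ends of an arc $A$ have a common tangent line, then $A$ contains at least two inflections, by Theorem B for $\gamma_{A'}$. So $i(\gamma_A)\le i-1$, and by parity $i(\gamma_A)\le i-2$.

Take a finite independent family $\mathcal F$ in the larger class. Replace its members by chords one at a time, working outwards and leaving the outermost members $A_1,\dots,A_k$ until last. Each step lowers the number of inflections by at least two, and at least three remain. Hence $2|\mathcal F|\le i-3$.

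This procedure can fail only if $\widehat A_1,\dots,\widehat A_k$ cover the circle, so that the last step would produce a line. In that case, stop when only $A_1,\dots,A_k$ remain. Each contains at least two inflections, so by parity the curve has at least $2k+1$. If it had exactly $2k+1$, some $\widehat A_j$ would contain exactly three. By parity $\widehat A_j$ would then be an inflection of $\gamma_{A_j}$, which is excluded. So at least $2k+3$ inflections remain, and again $2|\mathcal F|\le i-3$.

## References

[Ba] M. Barner, *Über die Mindestanzahl stationärer Schmiegebenen bei geschlossenen streng-konvexen Raumkurven*, Abh. Math. Sem. Univ. Hamburg 20 (1956), 196–215.

[Bl] T. Blomme, *On the double tangent of projective closed curves*, arXiv:2409.14727.

[F] Fr. Fabricius-Bjerre, *On the double tangents of plane closed curves*, Math. Scand. 11 (1962), 113–116.

[K] H. Kneser, *Neuer Beweis des Vierscheitelsatzes*, Christiaan Huygens 2 (1922/23), 315–318.

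[M] A. F. Möbius, *Über die Grundformen der Linien der dritten Ordnung* (1852), in Gesammelte Werke, vol. II.

[T] A. Thompson, *Invariants of curves in $\mathbb RP^2$ and $\mathbb R^2$*, Algebr. Geom. Topol. 6 (2006), 2175–2186.

[TU] G. Thorbergsson and M. Umehara, *Inflection points and double tangents on anti-convex curves in the real projective plane*, Tohoku Math. J. (2) 60 (2008), 149–181; arXiv:math/0607225.
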